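# The existence of designs under minimal extendability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keevash's decomposition theorem for labelled complexes assumes extendability of rank $2^{50q^3}$, density at least $n^{-\delta}$ with $\delta=2^{-1000q^5}$, and linearly independent atoms. We show that rank $2$ suffices, which is best possible, and that one can take $\delta=10^{-4}r^{-2}\binom qr^{-4}$. We also allow dependent atoms, under a local richness condition that cannot simply be omitted. The proof does not use Keevash's theorem.

## 1 Introduction

Keevash [11] proved that combinatorial designs exist. In [12] he extended this to vectors indexed by the faces of a labelled complex, a setting that includes partite, coloured and directed problems. His theorem says that an integral decomposition and a robust approximate fractional decomposition together imply a true decomposition. It requires the complex to be extendable and the building blocks, called atoms, to be linearly independent. The existence of designs has since been reproved [6, 8, 13]. As far as we know, the general theorem has not been improved, and it is still applied in its original form (see [16]).

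We prove it under much weaker hypotheses. For blocks on $q$ vertices and edges of size $r$, with $k=\binom qr$, the comparison is as follows.

| | [12, Theorem 3.1] | Theorem 3.1 below |
|---|---|---|
| rank of extendability | $2^{50q^3}$ | $2$ |
| density $\omega>n^{-\delta}$ | $\delta=2^{-1000q^5}$ | $\delta=10^{-4}r^{-2}k^{-4}$ |
| fractional error | $\omega^{2^{1000q^3}}$ | $\omega^{q+3}$ |
| atoms | independent | arbitrary, rich where dependent |

For all $q>r\ge1$ the theorem fails with rank $1$, and it fails if independence is dropped with nothing in its place. We do not determine the optimal exponents in the second and third rows. The statement needs some preparation, so we first give two consequences.

### 1.1 Typical hypergraphs

An $r$-graph $G$ on $[n]$ of density $d$ is *$(c,s)$-typical* if any $j\le s$ distinct $(r-1)$-sets have $(1\pm jc)d^jn$ common neighbours.

**Theorem 1.1.** *Let $H$ be a nonempty $r$-graph on $[q]$, where $q>r$, and let $s=2^{r-1}\binom{q-1}{r-1}$. Let $n$ be large and let $G$ be a $(c,s)$-typical $r$-graph on $[n]$ of density $d\ge n^{-\delta/(2^{r+1}k)}$, where $c\le c_0(q)d^{2^rk(q+3)}$. If $G$ is an integer combination of copies of $H$ in $K_n^r$, then $G$ has an $H$-decomposition.*

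The last hypothesis is necessary, and for cliques it is the usual divisibility condition [9, 17]. The corresponding result in [12] has $s=2^{50q^4}$. Glock, Kühn, Lo and Osthus [8] treat constant density, also with a larger $s$.

### 1.2 Repeated edges

Dependent atoms arise as soon as the edges of $H$ have different multiplicities.

**Theorem 1.2.** *Let $H$ be a nonempty $r$-multigraph, $\lambda\ge\lambda_0(H)$ and $n>n_0(H,\lambda)$. If $\lambda K_n^r$ is an integer combination of copies of $H$, then it has an $H$-decomposition.*

### 1.3 Absorbers and decomposition lattices

We follow the refined absorption scheme of Delcourt and Postle [6], in the form used in [13]: reserve some edges, build an absorber for them, boost regularity as in [8], nibble, and cover. Our gadgets descend from the transformers of [1, 8], the clique exchanges of [11, 13], the boosters of [5], and the fake edges and robust matchings of [6, 15].

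The closest work under weak extendability is that of Henderson and Postle [10]. They embed absorbers in dense nonpartite hosts by supersaturation, where greedy embedding fails. We instead find our gadgets by pigeonhole and let their size grow with $n$, which keeps $\delta$ polynomial. A forthcoming partite version of refined absorption, due to Delcourt and Postle, is announced in [14].

The main difficulty is to find bounded integral decompositions when single edges cannot be decoded locally. We solve this problem in a complete complex with as many extra vertices as we like. The argument uses links, focusing and rounding, as does [12, Section 6]. We then retract the solution onto the given complex. The retraction comes from a labelled relative of Barmak's theorem that conic complexes are highly connected (see [2]).

We avoid the description of the lattice by degree conditions in [12, Lemma 5.19], because as stated there it can fail for dependent atoms. Let $q=4$, $r=2$, and let the molecules be the unit flows round directed $4$-cycles, encoded as antisymmetric functions. The unit flow round a triangle has all vertex sums zero and satisfies those conditions. It is not in the lattice, since every integer combination of $4$-cycles is odd on an even number of pairs.

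### 1.4 Organisation

Section 2 gives the definitions. Section 3 states the main theorem and reduces it to three lemmas. The absorber is built in Section 4, the retraction in Section 5, and bounded decompositions in Section 6. Section 7 contains the applications and counterexamples.

### 1.5 Notation

Throughout, $q>r\ge1$, $V=[n]$ with $n$ large, and
$$k=\tbinom qr,\qquad \delta=10^{-4}r^{-2}k^{-4},\qquad \nu=n^{-\delta},\qquad p=\nu^{20kr^2}=n^{-1/(500k^3)}.$$
Implicit constants depend only on the system $\gamma$ defined below. We identify multisets with nonnegative integer vectors and write $|x|$ for the $\ell_1$-norm. An integer vector $\Psi$ is *within* a multiset $\mathcal S$ if $|\Psi_Q|\le\mathcal S_Q$ for all $Q$. We write $\deg_{\mathcal S}(S)$ for the number of members of $\mathcal S$ whose vertex set contains $S$, and whp for probability $1-o(1)$.

## 2 Basic structures

Apart from richness, the notions in the first two subsections are those of [12].

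### 2.1 Complexes and extensions

A *face* on a set $X$ is an injection $\psi:B\to X$ with $B\subseteq[q]$. It is a *$j$-face* if $|B|=j$, and the vertex $\psi(i)$ has *label* $i$. We write $\psi*\psi'$ for the union of two faces with disjoint domains and disjoint images, treating a labelled vertex as a $1$-face. Restriction and $*$ are extended linearly.

A *complex* $\Phi$ is a nonempty set of faces closed under restriction. Its faces with domain $B$ form $\Phi_B$, and its $j$-faces form $\Phi_j$. An *embedding* of one complex in another is an injection on vertices that takes faces to faces. Let $[q](h)$ be the complex of all faces $\psi$ with $\psi(i)\in\{i\}\times[h]$ for each label $i$.

**Definition 2.1.** Let $\Phi$ be a complex on $V$ and $\Phi'\subseteq\Phi_r$. We call $(\Phi,\Phi')$ *$(\omega,h)$-extendable* if the following holds for each complex $H\subseteq[q](h)$ and $F\subseteq V(H)$. Every embedding in $\Phi$ of the subcomplex induced by $F$ extends to at least $\omega n^{|V(H)\setminus F|}$ embeddings of $H$ that send all $r$-faces not inside $F$ into $\Phi'$. We call $h$ the *rank*. When $\Phi'=\Phi_r$ we apply the term to $\Phi$.

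### 2.2 Vector-valued decompositions

Fix a group $\Sigma\le S_q$, and let $\Sigma^\le$ be the complex of restrictions of its elements. The *orbit* of a face $\psi$ consists of the compositions $\psi\sigma$, where $\sigma\in\Sigma^\le$ has image equal to the domain of $\psi$. A complex is *adapted* if it is a union of orbits.

A *system* $\gamma$ consists of a finite set $\mathcal A$ of *templates* and a vector $\gamma^A_\sigma\in\mathbb Z^D$ for each $A\in\mathcal A$ and $r$-face $\sigma\in\Sigma^\le$. For a face $\phi$, let $\gamma(A,\phi)$ be the vector indexed by $r$-faces that has entry $\gamma_\sigma^A$ at $\phi\sigma$ whenever this is defined, and is zero elsewhere.

A *molecule* is a pair $(A,\phi)$ with $\phi$ a $q$-face. An *atom* is a nonzero vector $\gamma(A,\psi)$ with $\psi$ an $r$-face. The value $\gamma(A,\phi)$ of a molecule is a sum of at most $k$ atoms on distinct $r$-sets, which we say it contains. Let $\Lambda$ be the integer span of the values of all molecules on $V$. A *decomposition of $G$ in $\Phi$* is a set of molecules, with faces in $\Phi$, whose values sum to $G$.

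An atom is *dependent* if it occurs in a linear dependence among distinct atoms. The system is *elementary* if there are no dependent atoms. Fix $C_0\ge1$ such that on each orbit the integer dependences are generated by ones with coefficients of absolute value at most $C_0$.

**Definition 2.2.** Let $\Phi$ be an adapted complex on $V$ and $g$ a multiset of atoms.

1. $\Phi^A$ is the complex of faces of $\Phi$ all of whose $r$-subfaces $\psi$ have $\gamma(A,\psi)$ zero or in $g$. A pair $(A,\phi)$ with $\phi\in\Phi^A$ is *admissible*.
2. A face $\psi\in\Phi_r^A$ is *rich* for $A$, unless $\gamma(A,\psi)$ is a dependent atom and some dependent atom on its orbit has multiplicity less than $C_0$ in $g$. The faces of $\Phi$ whose $r$-subfaces are all rich for $A$ form $\Phi_*^A$.
3. $(\Phi,g)$ is *$(\omega,h)$-extendable* if $(\Phi,(\Phi_*^A)_r)$ is so for every $A$.
4. $g$ is *$(c,\omega)$-regular* if the admissible molecules have weights $y_Q\in[\omega n^{r-q},\omega^{-1}n^{r-q}]$ with $\sum_{Q\ni a}y_Q=(1\pm c)g_a$ for every atom $a$.

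Condition 3 implies that $\Phi$, $\Phi^A$ and $\Phi^A_*$ are all $(\omega,h)$-extendable. These three complexes have the same faces of size less than $r$.

### 2.3 Marked edges and relations

A *marked edge* is a pair $(A,\psi)$ with $\psi$ an $r$-face. For a molecule $Q=(A,\phi)$, let $\partial Q$ be the sum of the $k$ marked edges $(A,\phi|_B)$ with $|B|=r$. We extend $\gamma$ linearly to combinations of marked edges. We write $[x]$ for the image of such a combination $x$ in the free abelian group on the atoms.

On each orbit, the kernel of $\gamma$ is generated by vectors of three kinds:

- a marked edge of value zero;
- a difference of two marked edges giving the same atom;
- a dependence with coefficients at most $C_0$, written with one marked edge for each atom.

Hence there is a finite list of formal sums $\rho=\sum\rho_{A,\sigma}(A,\sigma)$ such that the vectors $\rho(\psi)=\sum\rho_{A,\sigma}(A,\psi\sigma)$ are of these kinds and generate the kernel. By relabelling, we assume each $\rho$ has a term $(A_\rho,\mathrm{id}_B)$, where $B$ is the domain of $\psi$.

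We call $(\rho,\psi)$ a *relation* and set $\partial(\rho,\psi)=\rho(\psi)$. It is *admissible* if $\psi\in\Phi_*^{A_\rho}$. In that case all its marked edges are admissible, and the atoms of its positive part form a submultiset of $g$, as do those of its negative part. A *generator* is a molecule or a relation. Thus $\gamma x\in\Lambda$ if and only if $x=\partial\Psi$ for an integer combination $\Psi$ of generators on $V$.

## 3 Main theorem

**Theorem 3.1.** *For every system $\gamma$ there are $\omega_0>0$ and $n_0$ such that the following holds for $n>n_0$, $n^{-\delta}\le\omega\le\omega_0$ and $c\le\omega^{q+3}$. Let $\Phi$ be an adapted complex on $[n]$, and let $g$ be a multiset of atoms with sum $G\in\Lambda$. If $g$ is $(c,\omega)$-regular and $(\Phi,g)$ is $(\omega,2)$-extendable, then $G$ has a decomposition in $\Phi$.*

If $\gamma$ is elementary, then $G$ determines $g$, richness is automatic, and Definition 2.2 gives the hypotheses of [12, Theorem 3.1]. In that case only the pattern of coincidences among atoms matters, so $\omega_0$ and $n_0$ depend only on $q$ and $|\mathcal A|$. Note also that $\Lambda$ contains the lattice generated by the molecules in $\Phi$.

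### 3.1 Probabilistic methods

A multiset $\mathcal S$ of sets of size at least $r$ is *$\theta$-bounded* if $\deg_{\mathcal S}(S)\le\theta n^{r-|S|}$ whenever $|S|<r$. Its members may contain *virtual* vertices outside $V$. If they do not, it suffices to check $|S|=r-1$. We apply the term to faces, atoms and generators through their vertex sets.

**Lemma 3.2.** *Let $\mathcal H$ be a $\theta$-bounded $r$-multigraph whose virtual vertices are partitioned into blocks, with each edge meeting at most $b$ blocks. Let $f$ fix $V$ and map the blocks into $V$ one at a time. Suppose that each outcome for a block $U$ has conditional probability at most $\alpha^{-1}n^{-|U|}$. Then whp those images of edges that are $r$-sets form a $\theta\alpha^{-b}\log^rn$-bounded multigraph.*

**Proof.** Fix distinct $v_1,\dots,v_{r-1}\in V$. Let $X$ count the pairs formed by an edge and a tuple $(u_1,\dots,u_{r-1})$ of its vertices with all $f(u_i)=v_i$. Let $m=\lceil\log n\rceil$, and expand $\mathbb EX^m$ as a sum over sequences of $m$ pairs.

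Call $u_i$ *old* if it is in $V$, so that $u_i=v_i$, or if it occurs in an earlier pair. Given the earlier pairs, there are $O(m^t\theta n^{r-t})$ choices of a pair with $t$ old vertices. Such a pair contributes a factor of at most $\alpha^{-b}n^{-(r-1-t)}$ to the bound on the joint probability. So $\mathbb EX^m\le O(m^{r-1}\alpha^{-b}\theta n)^m$. By Markov's inequality, $X>\theta\alpha^{-b}n\log^rn$ has probability at most $n^{-r}$. A union bound completes the proof. ∎

**Lemma 3.3.** *Let $\mathcal H$ be as above, with $b=1$ and $\theta\ge n^{-1/2}$. Suppose each block $U$ has at most $z$ vertices and meets at most $z$ edges, all simple. Let $X_U\subseteq V^U$ have density at least $\alpha$, where $z\theta\alpha^{-2}\log^{r+1}n\le1$. Then there is a map $f$ fixing $V$, with every $f|_U\in X_U$, such that:*

1. *$f$ is injective on the union of any block and the edges meeting it;*
2. *the image of an edge meeting a block is not the image of any other edge;*
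3. *the image of $\mathcal H$ is $\theta'$-bounded, where $\theta'=2\theta\alpha^{-1}\log^rn$.*

**Proof.** Treat the blocks in turn. While the image so far is $\theta'$-bounded, conditions 1 and 2 exclude a proportion $O(z^2/n+z\theta')<\alpha/2$ of $V^U$. We then choose $f|_U$ uniformly from the rest of $X_U$. Otherwise we choose it uniformly from $V^U$. By Lemma 3.2, whp the second case never arises and condition 3 holds. ∎

We use McDiarmid's inequality in the following form. Attach independent random variables to the $r$-sets, and fix an $r$-set $e$. Consider a sum, over molecules through $e$, of terms of size $O(K)$, each depending on the variables at its other $r$-sets. An $r$-set with $j$ vertices outside $e$ affects the sum by $O(Kn^{q-r-j})$. So the sum is within $Kn^{q-r-2/5}$ of its mean with probability $1-\exp(-n^{\Omega(1)})$.

We also need the following case of a theorem of Ehard, Glock and Joos [7, Theorem 1.2].

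**Lemma 3.4.** *Let $k\ge2$, $\varepsilon=1/(100k^2)$, and let $\Delta$ be large. Let $\mathcal H$ be a $k$-graph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\varepsilon^2})$ edges. Given at most $\exp(\Delta^{\varepsilon^2})$ nonnegative weight functions $w$ on its edges, each with $w(\mathcal H)\ge\Delta^{3/2}\max w$, there is a matching $M$ with $w(M)=(1\pm\Delta^{-\varepsilon})w(\mathcal H)/\Delta$ for all of them.*

### 3.2 Proof modulo lemmas

In the next three lemmas, $\Phi$ is adapted and $g$ is any multiset of atoms. The first two are proved in Section 6 and the third in Section 4.

**Lemma 3.5.** *Suppose $(\Phi,g)$ is $(\omega,2)$-extendable with $\omega\ge\nu/2$. Let $E$ be a real combination of admissible marked edges, with coefficients at most $\eta$ in absolute value, such that $\gamma E$ is in the real span of $\Lambda$. Then $E=\partial\Psi$ for a real combination $\Psi$ of admissible generators, with coefficients $O(\eta\omega^{-q}n^{r-q})$ on molecules and $O(\eta\omega^{-r})$ on relations.*

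**Lemma 3.6.** *Suppose $(\Phi,g)$ is $(\nu,2)$-extendable, and let $R$ be a $2p$-bounded set of admissible marked edges. Then there is a $\nu^{18kr}$-bounded multiset $\mathcal S$ of admissible generators such that every $J\subseteq R$ with $\gamma J\in\Lambda$ equals $\partial\Psi$ for some $\Psi$ within $\mathcal S$.*

**Lemma 3.7.** *Let $\Phi,g,R$ be as in Lemma 3.6, with the members of $R$ on distinct $r$-sets. Then there are a $\nu^{6kr}$-bounded multiset $g^*$ of atoms and a set $\mathcal M$ of molecules in $\Phi$ such that:*

1. *$[R]\le g^*\le g$, and $g^*$ has multiplicities at most $C_0$;*
2. *every $r$-set lies in $O(1)$ members of $\mathcal M$;*
3. *if $J\subseteq R$ and $\gamma J\in\Lambda$, then the sum of $g^*-[J]$ has a decomposition by members of $\mathcal M$.*

**Proof of Theorem 3.1.** By regularity, each atom $a$ of $g$ has $g_a=O(\omega^{-1})$ and is the value of some admissible marked edge. Fix one such marked edge for each atom.

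*Reserve.* Independently for each $r$-set carrying an atom of $g$, with probability $p$ choose one of these $O(1)$ atoms uniformly and put its marked edge in $R$. Whp $R$ is $2p$-bounded. Each admissible marked edge lies in at least $\omega n^{q-r}$ admissible molecules. So by McDiarmid's inequality, whp each lies in at least $2\omega p^kn^{q-r}$ admissible molecules whose other atoms are all in $[R]$. Fix such an $R$.

*Absorber.* Apply Lemma 3.7, and let $g'=g-g^*$ have sum $G'$. Taking $J=\emptyset$ shows that $G'\in\Lambda$. As $g^*$ is $\nu^{6kr}$-bounded, $(\Phi,g')$ is $(\omega/2,2)$-extendable.

*Boost.* For each molecule $Q$ admissible for $g'$, let $y'_Q=y_Q\prod_{a\in Q}g'_a/g_a$. Then $y'_Q\ge(C_0+1)^{-k}\omega n^{r-q}$. Only $O(\nu^{6kr}n^{q-r})$ molecules through a given atom contain another atom of $g^*$. Since $\nu^{6kr}\le\omega^{q+3}$, we get
$$g'_a-\sum_{Q\ni a}y'_Q=O(\omega^{q+2}),$$
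and the left side vanishes if $g'_a=0$. Transfer this error vector to the chosen marked edges and apply Lemma 3.5 to $g'$. The resulting molecule coefficients are $O(\omega^2n^{r-q})$. Adding them to $y'$ gives weights $0\le y''_Q\le2\omega^{-1}n^{r-q}$ with
$$\sum_{Q\ni a}y''_Q=\bar g_a,\qquad\text{where}\quad \bar g=g'-\sum\xi_{\rho,\psi}[\rho(\psi)].$$
Here the last sum is over relations admissible for $g'$, and $\xi_{\rho,\psi}=O(\omega^3)$.

Independently on each $r$-set choose at most one relation, taking $(\rho,\psi)$ with probability $|\xi_{\rho,\psi}|$. Subtract $\operatorname{sgn}(\xi_{\rho,\psi})[\rho(\psi)]$ from $g'$ for each chosen relation. By richness, the result $g''$ is a multiset supported on the atoms of $g'$. It has sum $G'$ and mean $\bar g$, and $g''_a/\bar g_a=O(1)$ on these atoms. Set $z_Q=y''_Q\prod_{a\in Q}g''_a/\bar g_a$. By McDiarmid's inequality we can fix $g''$ so that
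$$\sum_{Q\ni a}z_Q=(1\pm n^{-1/3})g''_a\quad\text{for all }a.$$

*Nibble.* Form a hypergraph whose vertices are the copies of atoms in $g''$. Independently with probability $n^{1/2}z_Q$, each $Q\notin\mathcal M$ gives an edge consisting of a uniformly random copy of each of its atoms. Pad the edges to size $k$ with private dummy vertices. By Chernoff's bound, whp all non-dummy degrees are $(1\pm n^{-1/5})n^{1/2}$ and all codegrees are at most $n^{1/5}$.

Consider each $(r-1)$-set $S$ contained in at least $n^{1/3}$ copies of atoms, and weight an edge by the number of its vertices that are such copies. Lemma 3.4 gives a matching that leaves $O(\omega^{-1}n^{1-1/(200k^2)})$ uncovered copies at each $S$. So the leave is $n^{-1/(210k^2)}$-bounded.

*Cover.* For each copy in the leave, take its marked edge and a block $U$ of $q-r$ virtual vertices, with all $r$-subsets of their union as edges. Let $X_U$ consist of the extensions to admissible molecules whose other atoms are in $[R]$. Exclude the $O(\omega^{-1})$ of these that lie in $\mathcal M$ or were used by the nibble. Then $X_U$ has density at least $\alpha=\omega p^k$. As $\alpha^{-2}\le n^{2\delta+1/(250k^2)}$, Lemma 3.3 applies. It covers the leave by distinct molecules that use each member of $R$ at most once.

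The molecules chosen so far have sum $G'+\gamma J$ for some $J\subseteq R$. Hence $\gamma J\in\Lambda$, and Lemma 3.7 completes the decomposition. ∎

## 4 Clique exchange

In this section we deduce Lemma 3.7 from Lemma 3.6.

### 4.1 Trades

Let $I\subseteq[q]$ with $|I|=m>t\ge0$ and $K=\binom mt\le k$. A *$t$-trade* is a pair of disjoint nonempty sets $\mathcal L^+,\mathcal L^-$ of faces with domain $I$ such that:

- every $t$-subface of a member of either set lies in exactly one member of each;
- no $(t+1)$-face lies in two members of $\mathcal L^+\cup\mathcal L^-$.

**Lemma 4.1.** *There is $C=C(q)$ such that if $s\ge C\eta^{-k}$, then any set of at least $\eta s^m$ transversals of $m$ disjoint $s$-sets contains a $t$-trade.*

**Proof.** Greedily choose a subfamily $\mathcal F$ in which no two members share $t+1$ vertices, with $|\mathcal F|\ge2^{-m}\eta s^{t+1}$. If $t=0$, any two members give a trade.

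Otherwise let $u=\lfloor|\mathcal F|/(2Ks)\rfloor=\Omega(\eta s^t)$. Each $t$-face lies in at most $s$ members of $\mathcal F$. So there are at least $(|\mathcal F|/2)^u/u!\ge(Ks)^u$ sets of $u$ members, no two of which share a $t$-face. The $t$-faces covered by such a set can be chosen in at most
$$\binom{s^t}{u}^K\le O(1/\eta)^{Ku}$$
ways. For large $C$, two of these sets therefore cover the same $t$-faces. Deleting their common members leaves a trade. ∎

A *mixture* of two faces with the same domain is a face that agrees with one of them at each label.

**Lemma 4.2.** *Let $P$ be a face with domain $I$, and let $\mathcal Y$ be a set of at least $\nu n^m$ such faces on $V$. For some $s=O(\nu^{-k})$, at least a proportion $\nu/3$ of the maps $f:I\times[s]\to V$ have the following property. There is a $t$-trade with $P\in\mathcal L^+$, using only vertices of $P$ and $f$, whose members are mixtures of $P$ with members of $\mathcal Y$.*

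**Proof.** For a random $f$, the expected density of $\mathcal Y$ among the $s^m$ transversals is at least $\nu$. So with probability at least $\nu/3$, this density is at least $\nu/2$, and $f$ is injective and avoids $P$. Take the trade given by Lemma 4.1 and choose a member of $\mathcal L^+$. Throughout the trade, replace each vertex of this member by the vertex of $P$ with the same label. ∎

### 4.2 Embedding in rounds

Let $\mathcal S_0$ be given by Lemma 3.6. We keep a list of the faces constructed, starting with $R$ and $\mathcal S_0$, and extend it in six rounds.

A round consists of tasks, each rooted at $O(1)$ listed faces or $r$-subfaces of them. Each entry of the list serves $O(1)$ tasks. A task has a block $U$ and a set $X_U$ of acceptable positions, of one of two kinds:

- $|U|=O(\nu^{-k})$ and $X_U$ has density $\Omega(\nu)$;
- $|U|=O(1)$ and $X_U$ has density at least $\nu^{q-r}$.

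We apply Lemma 3.3 to the $r$-subsets of listed faces, together with the $r$-sets that meet a block and lie in its union with one of its root faces. The images of the latter are *new*: they differ from each other and from all earlier $r$-sets. We then list the constructed faces that meet blocks. Each new $r$-set will lie in $O(1)$ of these.

Suppose the list is $\theta$-bounded, where $\nu^{18kr}\le\theta\le\nu^{8kr}$. For tasks of the first kind the multigraph above is $O(\nu^{-kr}\theta)$-bounded, with $z=O(\nu^{-kr})$. For the second kind it is $O(\theta)$-bounded, with $z=O(1)$. In both cases Lemma 3.3 applies, and as $kr\ge2$, the extended list is $\nu^{-2kr}\theta$-bounded. So all six rounds succeed, and we end with a $\nu^{6kr}$-bounded list.

### 4.3 Separating the relations

*Round 1.* Each relation $(\rho,\psi)$ in $\mathcal S_0$ gives two tasks, one for $\rho$ and one for $-\rho$. We write $\rho$ for either. Extend $\psi$ to an octahedron in $\Phi_*^{A_\rho}$, and consider the alternating sum of its $r$-faces,
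$$O=\mathop{*}_{i}(\psi(i)-v_i)=\psi-\sum_j\epsilon_jf_j,\qquad\epsilon_j=\pm1.$$
The $f_j$ lie on new $r$-sets. Let $u^+$ and $u^-$ be the positive and negative parts of $\sum_j\epsilon_j\rho(f_j)$, so that $\rho(\psi)=\rho(O)+u^+-u^-$.

*Round 2.* For each such octahedron and each term $(A,\sigma)$ of $\rho$, choose a face $\tau$ on the remaining labels with $\tau*O\sigma$ supported in $\Phi^A$. Then $\partial(A,\tau*O\sigma)=(A,O\sigma)$. Also extend each member of $R$ to an admissible molecule.

Let $\mathcal S$ consist of the molecules of $\mathcal S_0$, the molecules extending $R$, and $|\rho_{A,\sigma}|$ copies of the $2^r$ molecules in each $(A,\tau*O\sigma)$. Summing over the tasks of Round 1, put
$$L_0=R+\sum u^-,\qquad L_1=L_0+\sum u^+.$$
Then $L_1\le\partial\mathcal S$ and $[L_0]\le g$, and $L_1$ has $O(1)$ members on each $r$-set.

Suppose $J\subseteq R$ and $\gamma J\in\Lambda$. By Lemma 3.6, $J=\partial\Psi+\sum'(u^+-u^-)$, where $\Psi$ is within $\mathcal S$ and $\sum'$ is over some of the tasks. So $L=L_0-\partial\Psi$ satisfies
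$$0\le L\le L_1,\qquad\gamma L=\gamma L_0-\gamma J.\tag{1}$$

### 4.4 Ports

We use Montgomery's template [15, Lemma 10.7]. For all large $m$ there is a bipartite graph of maximum degree at most $100$, with parts $X$ and $Y\cup Z$, where $|X|=3m$ and $|Y|=|Z|=2m$, such that $X$ has a perfect matching to $Y\cup Z'$ for every $m$-set $Z'\subseteq Z$.

Let $C_1$ be a large constant. Take two *flexible* and $3C_1$ *permanent* copies of each member of $\mathcal S$. Each copy makes a *demand* at each of its marked edges. Each member of $L_1$ makes one further flexible demand.

Given $\Psi$ and $L$ as in (1), *activate* all permanent copies, the submultiset $\mathcal S+\Psi$ of the flexible copies, and the submultiset $L$ of $L_1$. The number of active flexible demands at a marked edge $e$ is
$$(\partial\mathcal S+\partial\Psi+L)_e=(\partial\mathcal S+L_0)_e=:m_e,$$
which does not depend on $J$.

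Let $d=(\partial\mathcal S)_e>0$ and $m=C_1d$. At $e$ there are $3m$ permanent demands and at most $3d$ flexible ones, and $m_e\le2d$. Take a template with parameter $m$, and call the vertices of $X$ *ports*. Identify $Y$ with $2m$ permanent demands. Place the flexible demands and $m-m_e$ further permanent ones in $Z$. Give each of the remaining $m_e$ permanent demands an extra port of its own. Then all degrees are $O(1)$, and the active demands always have a perfect matching to the ports.

*Round 3.* Realise each port at $e$ as an admissible molecule $N$ extending $e$. We also refer to the set $\partial N-e$ of new marked edges as the port.

### 4.5 Switches

Call a multiset of marked edges *decomposable* if it is $\partial$ of a multiset of molecules. Consider one of the copies $Q=(A,\phi)$ above, and a choice of an adjacent port $N_e$ for each of its demands. There are $O(1)$ such choices. For each one we construct a set $T$ of new marked edges, called a *switch*, such that
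$$T\quad\text{and}\quad T+\sum_{e\in\partial Q}(\partial N_e-e)\quad\text{are both decomposable.}\tag{2}$$
Everything takes place in $\Phi^A$, so we omit $A$ from the notation.

*Round 4.* By extendability, there are at least $\nu n^q$ faces all of whose mixtures with $\phi$ lie in $\Phi^A$. Use Lemma 4.2 to find an $r$-trade with $\phi\in\mathcal L^+$, choosing the block to avoid the vertices of the $N_e$. Each $e\in\partial Q$ lies in a unique $N'_e\in\mathcal L^-$, which meets $\phi$ exactly in $e$. The set $T_0=\partial(\mathcal L^+-\phi)$ is new and decomposable. So is
$$T_0-\sum_e(\partial N'_e-e)=\partial\Big(\mathcal L^--\sum_eN'_e\Big).$$
It now suffices to find, for each $e$, a new set $T_e$ such that $T_e+\partial N_e-e$ and $T_e+\partial N'_e-e$ are both decomposable. Indeed, $T=T_0+\sum_eT_e$ then satisfies (2).

*Round 5.* We join $N_e$ and $N'_e$ by a path of $q$-faces containing $e$. Start with these two faces and go through the labels outside $e$. At each label, replace the vertices of both current faces by one common new vertex, so that both remain in $\Phi^A$. Each step is an extension of rank $2$, so at least a proportion $\nu^{q-r}$ of the blocks are acceptable. The two faces end up equal.

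This gives a path $N_e=P_0,P_1,\dots,P_{2(q-r)}=N'_e$ in which consecutive faces differ at one label. Let $M$ be the set of its marked edges that meet the block. Each marked edge occurs along an interval of the path. Hence
$$\sum_j(\partial P_j\setminus\partial P_{j+1})=M+\partial N_e-e,\qquad\sum_j(\partial P_{j+1}\setminus\partial P_j)=M+\partial N'_e-e.\tag{3}$$

*Round 6.* Write $P_j=x*P$ and $P_{j+1}=x'*P$. There are at least $\nu n^{q-1}$ faces all of whose mixtures with $P$ extend in $\Phi^A$ by both $x$ and $x'$. This too is an extension of rank $2$. Lemma 4.2 gives an $(r-1)$-trade of such mixtures with $P\in\mathcal L^+$. Put $\mathcal L_0=\mathcal L^+-P$. By the definition of a trade,
$$\partial(x*\mathcal L^-+x'*\mathcal L_0)-(\partial P_j\setminus\partial P_{j+1})=\partial(x'*\mathcal L^-+x*\mathcal L_0)-(\partial P_{j+1}\setminus\partial P_j).$$
Call this vector $T^j$. It is a set of new marked edges, since no two members of the trade share $r$ vertices and no two on the same side share $r-1$. By (3), $T_e=M+\sum_jT^j$ is as required.

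### 4.6 Proof of Lemma 3.7

Let $W$ be the union of all ports and switches, and let $g^*=[W+L_0]$. The members of $W$ are admissible and lie on distinct $r$-sets, none of which is used by $L_1$. So $g^*$ is $\nu^{6kr}$-bounded and satisfies condition 1.

Given $J$, take $\Psi$ and $L$ as in (1), and match the active demands to the ports. Each member of $L$ forms a molecule with its port. For each active copy of a molecule, decompose its $k$ ports together with the corresponding switch, using (2). Decompose all other switches on their own. This decomposes $W+L$, and by (1) its value is the sum of $g^*-[J]$. No molecule is repeated, as each contains a member of $W$.

Let $\mathcal M$ be the set of molecules that can be used in this way. They are the ports adjacent to demands from $L_1$, and the molecules obtained from the trades above. Each port serves $O(1)$ switches, and an $r$-set lies in $O(1)$ molecules from any one switch. As $L_1$ has $O(1)$ members on each $r$-set, condition 2 follows. ∎

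## 5 Integral decomposition

Here we show that rank $2$ suffices to transfer integral decompositions from a complete complex to $\Phi$.

### 5.1 Cones

A *chain on $B$* is an integer combination of faces with domain $B$. It is a *cycle* if its restriction to every proper subset of $B$ is zero.

Let $Y$ be a complex with labels in $B\cup\{i\}$, where $i\notin B$. Call a subcomplex *small* if it has at most two vertices with each label in $B$, at most one with label $i$, and no vertex with two labels. We call $Y$ *$N$-conic with apex label $i$* if the following holds. For each label $l$ and each small subcomplex $M$ not using $l$, at least $N$ vertices $u$ with label $l$ satisfy $u*M\subseteq Y$.

The *link* of a face $\tau$ is $\{\psi:\tau*\psi\in Y\}$. Any link in an $(\omega,2)$-extendable complex, restricted to any set of the remaining labels, is $\omega n$-conic for each choice of apex label.

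**Lemma 5.1.** *Let $Y$ be $N$-conic with apex label $i$, and let $z$ be a cycle on $B$ supported in $Y$, with $N$ large compared with $|z|$. Then $z=\sum_uz_u$, where $u$ ranges over vertices with label $i$, each $z_u$ is a cycle supported in the link of $u$, and $\sum|z_u|=O(|z|)$.*

*This expression is found in $O(|z|)$ steps, each of which picks an arbitrary vertex from a set of size at least $N-O(|z|)$. Every vertex used is either picked or occurs in $z$ with the same label.*

**Proof.** We use induction on $|B|$. Pick a vertex $o$ with label $i$ that does not occur in $z$. For $J\subseteq B$, let $Y(J)$ consist of the faces $\psi\in Y$ with labels in $B$ that avoid $o$ and satisfy $o*\psi|_J\in Y$. Then $z$ is supported in $Y(\emptyset)$, and $Y(B)$ is the link of $o$. So it suffices to show that, modulo cycles in links of vertices with label $i$, a cycle $z$ in $Y(J)$ can be moved into $Y(J+j)$ for any $j\in B\setminus J$.

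Write $z=\sum_vv*z_v$, where $v$ has label $j$. Each $z_v$ is a cycle on $B-j$, supported in
$$Y'=\{\psi\in Y(J+j):v*\psi|_{B-j}\in Y\}.$$
We claim that $Y'$ is $N$-conic with apex label $j$. Let $M\subseteq Y'$ be small and not use the label $l$. Enlarge $M$ by the faces $o*\mu|_{J+j}$ for $\mu\in M$, and if $l\ne j$, also by the faces $v*\mu|_{B-j}$. The result is small in $Y$, as it has one vertex with label $i$ and at most two with label $j$. Any vertex with label $l$ that cones it in $Y$ also cones $M$ in $Y'$. This proves the claim.

By induction, $z_v=\sum_{v'}z_{vv'}$, where each $z_{vv'}$ is a cycle and $v'*z_{vv'}$ is supported in $Y'$. Thus
$$z=\sum v'*z_{vv'}+\sum(v-v')*z_{vv'}.$$
Each term of the second sum is a cycle. So the first sum is a cycle, and it is supported in $Y(J+j)$.

Finally, the common link of $v$ and $v'$ in $Y$ supports $z_{vv'}$ and is $N$-conic with apex label $i$. By induction, $z_{vv'}$ is a sum of cycles $z'$, each in the link of some $u$ with label $i$ within this common link. Then $(v-v')*z'$ is a cycle in the link of $u$ in $Y$. The quantitative statements follow from the same induction. ∎

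**Lemma 5.2.** *Let $Y$ be $(\omega,2)$-extendable with $\omega\ge\nu/2$, and let $B\subseteq[q]$. For each $I\subsetneq B$ with $|I|\le r$, let $c_I$ be a chain on $I$ in $Y$ with $|c_I|=O(1)$. Suppose $c_I|_{I'}=c_{I'}$ whenever $I'\subseteq I$. Then there is a chain $c$ on $B$ in $Y$ with $|c|=O(1)$ and all $c|_I=c_I$.*

*It is found by picking $O(1)$ vertices, each from at least $\omega n/2$ options. Each of its other vertices occurs with the same label in some $c_I$.*

**Proof.** Start with $c=0$ and treat the sets $I$ in order of size. When we reach $I$, the chain $z=c_I-c|_I$ is a cycle. Apply Lemma 5.1 in successive links, once for each label of $B\setminus I$. This gives $z=\sum_\tau z_\tau$, where $z_\tau$ is a cycle in the link of $\tau\in Y_{B\setminus I}$. Add $\sum\tau*z_\tau$ to $c$. This corrects $c|_I$ and does not change $c|_{I'}$ for any $I'\not\supseteq I$. ∎

### 5.2 Retraction

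Let $\Omega\supseteq V$ be finite. A *padded generator* on $\Omega$ is a molecule, or a relation whose face has been extended to a $q$-face. The extra vertices do not affect $\partial$.

**Lemma 5.3.** *Suppose $(\Phi,g)$ is $(\omega,2)$-extendable with $\omega\ge\nu/2$. There is a random linear map $\pi$ with the following properties.*

1. *It takes marked edges on $\Omega$ to combinations of admissible marked edges, and fixes the admissible ones.*
2. *It takes each padded generator $Q$ to an integer combination of admissible generators, with $|\pi Q|=O(1)$ and $\partial\pi Q=\pi\partial Q$.*
3. *It is determined by a sequence of random vertices, called slots, each taking any given value with conditional probability at most $2/(\omega n)$. Each slot is owned by a subset of $\Omega$ of size at most $q$, and each subset owns $O(1)$ slots.*
4. *The vertices of each generator in $\pi Q$ have distinct partners in $V(Q)$. Each vertex either equals its partner, or is the value of a slot whose owner contains the partner and lies in $V(Q)$.*

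**Proof.** We apply Lemma 5.2 repeatedly, making each pick uniformly at random. A pick made while treating a face is a slot owned by the image of that face. Unneeded slots are filled uniformly from $V$.

First consider faces $\psi$ of size less than $r$, in order of size. If $\psi\in\Phi$, let $\pi\psi=\psi$. From each other orbit take one face $\psi$, and choose a chain $\pi\psi$ in $\Phi$ with restrictions $\pi(\psi|_I)$. Extend to the orbit by $\pi(\psi\sigma)=(\pi\psi)\sigma$. This is well defined because faces are injective, and it stays in $\Phi$ because $\Phi$ is adapted. The map so far commutes with restriction and with $\Sigma^\le$.

Next, for each template $A$ and $r$-face $\psi$, choose a chain $\pi_A\psi$ in $\Phi^A$ with restrictions $\pi(\psi|_I)$. We take $\pi_A\psi=\psi$ if $\psi\in\Phi^A$. For each $q$-face $\phi$, choose a chain $\pi_A\phi$ in $\Phi^A$ with restrictions $\pi_A(\phi|_B)$ for $|B|=r$. This defines $\pi$ on marked edges and molecules.

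Finally, let $Q$ be a padding of $(\rho,\psi)$. Choose a chain $c$ in $\Phi_*^{A_\rho}$ with restrictions $\pi(\psi|_I)$. For each term $(A,\sigma)$ of $\rho$, the chain $z=\pi_A(\psi\sigma)-c\sigma$ is a cycle in $\Phi^A$. Lemma 5.2 gives a chain $c_{A,\sigma}$ on $[q]$ in $\Phi^A$ that restricts to $z$ on the domain of $\sigma$ and to zero on all other $r$-sets of labels. The slots used for $Q$ are owned by $V(Q)$. Put
$$\pi Q=(\rho,c)+\sum\rho_{A,\sigma}(A,c_{A,\sigma}).$$

Properties 1–3 hold by construction. For property 4, note that Lemma 5.2 preserves labels. So in any chain chosen for a face $\psi$, a vertex with label $i$ is either $\psi(i)$ or the value of a slot whose owner contains $\psi(i)$. The slots owned by $V(Q)$ can take any unused partners. ∎

## 6 Bounded integral decomposition

### 6.1 Complete complexes

We need a setting that is closed under taking links. Let $0\le t<q'\le q$. A *$t$-system* is a finite indexed family of vectors, with entries in some $\mathbb Z^d$ and coordinates indexed by injections $[t]\to[q']$. A *copy* $Q$ on $X$ is a member of the family together with an injection $[q']\to X$, and $\partial Q$ is the vector transported along this injection. Let $\Lambda(X)$ be the integer span of these vectors. For a $t$-set $e$, let $|J|_e$ be the norm of the part of $J$ on injections with image $e$. The padded generators are the copies of an $r$-system.

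The *link* $J/v$ of $J$ at a vertex $v$ records the entries at injections through $v$, together with the position of $v$. Taking the links of all members at all their vertices gives a $(t-1)$-system. If $J\in\Lambda(X)$, then $J/v$ lies in the lattice of this system on $X-v$. A copy $Q$ of the link system avoiding $v$ determines a copy $v*Q$ of the original system with $\partial(v*Q)/v=\partial Q$.

We use the Beck–Fiala theorem [3] in the following form. Any real combination of vectors of $\ell_1$-norm at most $K$ is within $2K$, in every coordinate, of an integer combination of them.

**Lemma 6.1.** *Fix a $t$-system and an integer $\ell\ge0$. Let $m\ge2$ and $b\ge0$ be integers, $\mu\ge m^b$ and $|X|\le q^2m^\ell$. Let $R$ be a $t$-multigraph on $X$ whose $(t-1)$-sets have degree at most $\mu m^{-(t-1)\max(\ell-b,0)}$.*

*Then there is a multiset $\mathcal S$ of copies, on $X$ and some new vertices, such that every $J\in\Lambda(X)$ with all $|J|_e\le R_e$ equals $\partial\Psi$ for some $\Psi$ within $\mathcal S$. Moreover, writing $\Delta(S)=\mu m^{\ell(t-1-|S|)}$:*

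1. *if $|S|<t$, then $\deg_{\mathcal S}(S)=O(m^{t^2}\Delta(S))$, and $\deg_{\mathcal S}(S)=O(\Delta(S))$ when $S\subseteq X$;*
2. *if $\ell\ge1$, then each copy has at most $t$ vertices in $X$, and $\deg_{\mathcal S}(e)=O(R_e)$ for every $t$-set $e\subseteq X$.*

*The implicit constants depend only on the system and $\ell$.*

**Proof.** We use induction on $t+\ell$. In a fixed finitely generated lattice, each $J$ is a combination of the generators with coefficients $O(|J|)$. So for $t=0$ we take $O(|R|)$ copies of each member on new vertices. For $\ell=0$ and $t\ge1$ we take each copy on $X$ with multiplicity $O(|R|)=O(\mu)$. Now let $t,\ell\ge1$.

*Collapsing cells.* Order $X$, and partition it into at most $m^{\ell-1}$ cells $X_i$ of size at most $q^2m$. For each cell take new vertices $W_i=\{w^i_{j,a}:1\le a\le j\le q\}$. Let $U=\bigcup W_i$, so that $|U|\le q^2m^{\ell-1}$.

For a face $\psi:B\to X_i$, let $o_\psi$ be obtained by replacing its $a$th smallest vertex by $w^i_{|B|,a}$, for every $a$. Let $\kappa$ fix the empty face, and define recursively
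$$\kappa\psi=\sum_{I\subsetneq B}(-1)^{|B\setminus I|-1}\,\kappa(\psi|_I)*o_\psi|_{B\setminus I}.$$
This is a chain on $W_i$ of norm $O(1)$, and $\kappa$ commutes with relabelling. It also commutes with restriction. Indeed, on deleting a label $l$, the terms $I$ and $I+l$ cancel by induction, leaving only $I=B-l$.

For $Z\subseteq X$ and a face avoiding $U$, let $\kappa_Z$ apply $\kappa$ separately to its part in each $Z\cap X_i$, and leave the rest unchanged. Then $\kappa_Z$ acts on vectors and on copies, and commutes with $\partial$. Let $Z_v$ be the set of vertices preceding $v$, and put $d_v=\kappa_{Z_v}-\kappa_{Z_v+v}$. This operator kills every face avoiding $v$, and
$$J=\kappa_XJ+\sum_{v\in X}d_vJ.\tag{4}$$

*Links.* Apply the induction hypothesis to the link of $R$ at each $v$, with the same $\ell,m,b,\mu$ and with separate new vertices. This gives multisets $\mathcal S_v$, and $J/v=\partial\Psi_v$ with $\Psi_v$ within $\mathcal S_v$. Since $J$ and $\partial(v*\Psi_v)$ agree on faces through $v$, we have $d_vJ=\partial d_v(v*\Psi_v)$.

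Let $\mathcal S'=\sum_vv*\mathcal S_v$. It inherits property 2 from the $\mathcal S_v$. To bound its other degrees, first let $S\subseteq X$ with $|S|<t$. Each $v\in S$ contributes $O(\Delta(S))$. The vertices $v\notin S$ contribute $O(|X|\Delta(S)m^{-\ell})$ in total if $|S|\le t-2$, and $O(\sum_vR_{S+v})=O(\mu)$ if $|S|=t-1$. So $\deg_{\mathcal S'}(S)=O(\Delta(S))$.

If instead $S\not\subseteq X$, then only one $v$ contributes. Its contribution is at most the degree in $\mathcal S_v$ of a set of size $|S|-1$, which is $O(m^{(t-1)^2}\Delta(S))$.

Replace each member $v*Q$ of $\mathcal S'$ by the $O(1)$ terms of $d_v(v*Q)$, ignoring signs. Each term arises by replacing some vertices of each cell $X_i$ by vertices of $W_i$. So degree bounds for subsets of $X$ grow by a factor $O(1)$, and those for other sets of size less than $t$ by $O(m^{t-1})$. The resulting multiset satisfies properties 1 and 2, and it accounts for the sum in (4).

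*The collapsed vector.* We have $\kappa_XJ\in\Lambda(U)$. Also $|\kappa_XJ|_e\le R'_e$ for a multigraph $R'$ on $U$ that does not depend on $J$, and whose maximum $(t-1)$-degree is $O(m^{t-1})$ times that of $R$. If $\ell>b$, we apply the induction hypothesis to $R'$, with $\ell-1$ and $O(\mu)$ in place of $\ell$ and $\mu$. The copies obtained avoid $X$ and satisfy property 1.

Suppose $\ell\le b$, and let $M=m^{t-1}$. By the Beck–Fiala theorem there are $J_0,\dots,J_M\in\Lambda(U)$, with $J_0=0$ and $J_M=\kappa_XJ$, such that $J_j$ is within $O(1)$ of $(j/M)\kappa_XJ$ in each coordinate. Then $|J_j-J_{j-1}|_e\le R'_e/M+O(1)$. These capacities define a multigraph on $U$ with $(t-1)$-degrees $O(\mu+|U|)=O(\mu)$.

Apply the induction hypothesis to this multigraph $M$ times, with $\ell-1$ and with separate new vertices, once for each difference. The total number of copies is $O(M\mu m^{(\ell-1)(t-1)})=O(\Delta(\emptyset))$. A nonempty $S\subseteq U$ has degree $O(M\Delta(S))$. Any other set is used in at most one of the $M$ applications. So property 1 holds again, and these copies also avoid $X$. ∎

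### 6.2 Proofs of the remaining lemmas

**Proof of Lemma 3.6.** Let $\ell$ be a large constant and $m=\lceil n^{1/\ell}\rceil$, so that $n\le m^\ell\le2n$. Let $b$ be the least integer with $m^{\ell-b}\le p^{-1/r}$, and let $\mu=2mnp^{1/r}$. Then $\mu\ge m^b$ and $2pn\,m^{(r-1)(\ell-b)}\le\mu$. So Lemma 6.1 applies to the padded generators, with $X=V$ and the multigraph underlying $R$.

The resulting multiset $\mathcal S'$ is $O(m^{r^2+1}p^{1/r})$-bounded. As $p^{1/r}=\nu^{20kr}$, it is $\nu^{19kr}$-bounded for large $\ell$.

Let $\pi$ be given by Lemma 5.3, and let $\mathcal S$ consist of the terms of $\pi Q$ for $Q\in\mathcal S'$, ignoring signs. If $J=\partial\Psi$ with $\Psi$ within $\mathcal S'$, then $J=\pi J=\partial\pi\Psi$ with $\pi\Psi$ within $\mathcal S$.

To bound $\mathcal S$, form an $r$-multigraph $\mathcal H$ whose virtual vertices are the slots. For each $Q\in\mathcal S'$, include every $r$-set of slots and vertices of $V$ that can be given distinct partners in $V(Q)$ as in Lemma 5.3(4). Each $Q$ gives $O(1)$ edges, and a set $S$ has $O(1)$ possible sets of partners, each of size $|S|$. So $\mathcal H$ is $O(\nu^{19kr})$-bounded.

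Every $r$-subset of a term of $\pi Q$ is the image of an edge arising from $Q$. By Lemma 3.2 with singleton blocks, whp $\mathcal S$ is $O(\nu^{19kr-r}\log^rn)$-bounded, and so $\nu^{18kr}$-bounded. ∎

**Proof of Lemma 3.5.** By continuity we may assume that $E$ is rational. Choose $N\ge1/\eta$ such that $NE$ is an integer combination of vectors $\partial Q$, with $Q$ a padded generator on $V$.

Apply Lemma 6.1 with $\ell=b=1$, $m=n$, $\mu=O(N\eta n)$ and capacity $O(N\eta)$ on every $r$-set. We obtain $NE=\partial\Psi'$ with $\Psi'$ within a multiset $\mathcal S$, where $\deg_{\mathcal S}(S)=O(N\eta n^{r-|S|})$ for all $S\subseteq V$. For $|S|\ge r$ this bound comes from property 2.

Let $\Psi=N^{-1}\mathbb E\,\pi\Psi'$, so that $\partial\Psi=E$. Consider an admissible generator on $j$ vertices, where $j\in\{q,r\}$. Whenever it occurs in $\pi Q$, some subset $S$ of its vertices lies in $V(Q)$, and the others are the values of $j-|S|$ distinct slots among the $O(1)$ available to $Q$. So its coefficient in $\Psi$ is
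$$O\Big(\sum_S\eta n^{r-|S|}(\omega n)^{-(j-|S|)}\Big)=O(\eta\omega^{-j}n^{r-j}).$$
This proves the lemma, and completes the proof of Theorem 3.1. ∎

## 7 Applications and examples

For both applications, take $\Sigma=S_q$, let $\Phi$ consist of all faces on $V$, and use one template, in which $\gamma_\sigma$ is the multiplicity in $H$ of the image of $\sigma$. We add an isolated vertex to $H$ if necessary, so that $q>r$.

**Proof of Theorem 1.1.** The system is elementary, and the atoms of $g$ are the edges of $G$. Let $\omega=\omega_1d^{2^rk}$ for a small constant $\omega_1$, so that $\omega\ge n^{-\delta}$.

The complex $[q](2)$ has $2^rk$ faces of size $r$, and each vertex lies in $s$ of them. Embedding one vertex at a time shows that $(\Phi,g)$ is $(\omega,2)$-extendable. In the same way, each edge lies in $(1\pm O(c+d^{-k}/n))\,r!|H|d^{|H|-1}n^{q-r}$ admissible molecules. So for small $c_0$, uniform weights show that $g$ is $(\omega^{q+3},\omega)$-regular. Now apply Theorem 3.1. ∎

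**Proof of Theorem 1.2.** Let $H$ have $h_i$ edges of multiplicity $m_i$, where the $m_i$ are distinct and positive. Each $r$-set carries one atom for each $i$. By hypothesis, the hyperplane $m\cdot x=\lambda$ contains an integer point. So its point $\lambda h/(m\cdot h)$ is a convex combination of integer points of the hyperplane at distance $O(1)$. For large $\lambda$, these points have all coordinates at least $C_0$.

Choose $g$ on each $r$-set independently from this distribution. Then every $r$-face is rich. By McDiarmid's inequality, whp the weights
$$y_Q=\frac{\lambda n^{r-q}}{r!\,m\cdot h}\prod_{a\in Q}\frac{g_a}{\mathbb Eg_a}$$
show that $g$ is $(o(1),\omega)$-regular for a constant $\omega$. Now apply Theorem 3.1. ∎

We finish with the two counterexamples, which work for all $q>r\ge1$. In both, $\Sigma$ is trivial, $D=1$, and faces use disjoint parts $V_1,\dots,V_q$ according to their labels. The parts have size $2N$ unless stated otherwise. Templates vanish except on the label sets $B_1=[r]$ and $B_2=[r-1]\cup\{r+1\}$. So for each face with domain $[r-1]$, we have a matching problem between $V_r$ and $V_{r+1}$.

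**Example 7.1** (rank $1$ does not suffice). Take one template, with value $1$ on $B_1$ and $B_2$. Let $\Gamma$ be the bipartite graph between $V_r$ and $V_{r+1}$ obtained from $K_{N+1,N-1}\sqcup K_{N-1,N+1}$ by adding one edge joining the components. Let $\Phi$ consist of the faces whose vertices with labels $r$ and $r+1$, if both are present, are adjacent in $\Gamma$. Let $G$ be $1$ on $\Phi_{B_1}\cup\Phi_{B_2}$ and $0$ elsewhere.

The system is elementary. All degrees in $\Gamma$ are $N\pm2$, so we have $(\omega,1)$-extendability and $(O(1/n),\omega)$-regularity for a constant $\omega$. As $\Gamma$ is connected and has equal parts, $G$ is an integer combination of molecules in $\Phi$. But $\Gamma$ has no perfect matching, so $G$ has no decomposition.

**Example 7.2** (richness cannot be omitted). Let $\Phi$ contain all partite faces. Take two templates, one with value $2$ and one with value $3$ on both $B_1$ and $B_2$. Let $V_r$ have $N+3$ vertices of weight $2$ and $N$ of weight $3$. Let $V_{r+1}$ have $N$ vertices of weight $2$ and $N+2$ of weight $3$. On $\Phi_{B_1}\cup\Phi_{B_2}$, let $G$ be the weight of the vertex with label $r$ or $r+1$, and let $G$ be $0$ elsewhere.

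Both parts have total weight $5N+6$, and the two templates differ by $1$ on $B_1$ and $B_2$. So $G$ is an integer combination of molecules in $\Phi$. It is a sum of atoms in exactly one way, and this multiset is $(O(1/n),\omega)$-regular. For any fixed $h$, each $(\Phi,\Phi_r^A)$ is $(\omega,h)$-extendable for a constant $\omega$. But a decomposition would match the $N+3$ vertices of weight $2$ in $V_r$ to the $N$ such vertices in $V_{r+1}$, which is impossible.
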